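\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dehn functions of mapping tori of RAAGs: short proofs]{Dehn functions of mapping tori of right-angled Artin groups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pueschel and Riley determined the Dehn functions of all mapping tori of $F_2\times\Z$, of $\Z^2\ast\Z$, and of $F_k\times F_l$ for $k,l\geq 2$. We give a short proof of their classification, and correct a parity condition in the statement for $F_2\times\Z$. A homomorphism to $\Z$ replaces their use of relative hyperbolicity and Hall's Marriage Theorem, and a count of pairs of letters replaces their analysis of alternating corridors.

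\smallskip
\noindent 2020 Mathematics Subject Classification: 20F65, 20F36.

\noindent\emph{Key words and phrases:} Dehn function, mapping torus, right-angled Artin group, HNN-extension.
\end{abstract}

\maketitle

\section{The results}\label{sec:results}

Thurston showed that the geometry of a surface bundle over the circle can be read from its monodromy. One can hope to do the same for the \emph{mapping torus}
\[
M_\Phi \ = \ \langle X,t \mid \mathcal R,\ t^{-1}xt=\Phi(x) \text{ for } x\in X\rangle \ = \ G\rtimes_\Phi\Z
\]
of an automorphism $\Phi$ of a finitely presented group $G=\langle X\mid\mathcal R\rangle$. This article concerns the Dehn function $\delta_\Phi$ of $M_\Phi$ when $G$ is a right-angled Artin group (RAAG). As usual, $f\preceq g$ means that $f(n)\leq Cg(Cn+C)+Cn+C$ for some $C$ and all $n$, and $\simeq$ is the associated equivalence relation.

The answers for free abelian groups and for free groups are as follows.

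\begin{theorem*}[Bridson--Gersten \cite{BGe}, Bridson--Pittet \cite{BP}]
If all eigenvalues of $\Phi\in\GL(k,\Z)$ have modulus $1$, then $\delta_\Phi(n)\simeq n^{j+1}$, where $j$ is the largest size of a Jordan block. Otherwise $\delta_\Phi(n)\simeq 2^n$.
\end{theorem*}

\begin{theorem*}[Bridson--Groves \cite{BGr}]
Every automorphism $\phi$ of a free group of finite rank has $\delta_\phi(n)\preceq n^2$.
\end{theorem*}

By Brinkmann \cite{Brinkmann}, $\delta_\phi$ is linear just when $\phi$ has no non-trivial periodic conjugacy class.

Pueschel and Riley \cite{PR} settled the two remaining RAAGs on three generators, and the products of two non-abelian free groups. Their classification consists of the next three theorems, and we reprove all three. (Our references to \cite{PR} are to its arXiv version.)

\begin{theorem}\label{thm:A}
Let $\Psi\in\Aut(F_2\times\Z)$. Write $\psi$ for the automorphism it induces on the quotient $F_2$, write $g\mapsto g_{ab}$ and $\psi\mapsto\psi_{ab}$ for abelianization, and let $p\colon F_2\times\Z\to\Z$ be the projection.
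\begin{enumerate}
\item If $\psi_{ab}^m(g_{ab})=g_{ab}$ and $p(\Psi^m(g))\neq0$ for some $g\in F_2$ and some even $m>0$, then $\delta_\Psi(n)\simeq n^3$.
\item Otherwise $\delta_\Psi(n)\simeq n^2$.
\end{enumerate}
\end{theorem}

The word `even' is missing from \cite[Theorem~1.1]{PR}, although the proof there passes to even powers. It makes no difference when $\Psi$ fixes the center pointwise. When $\Psi$ inverts the center, the statement is false without it. See Remark~\ref{rem:even}.

\begin{theorem}\label{thm:B}
The outer class of any $\Psi\in\Aut(\Z^2\ast\Z)$ contains some $\Phi$ that restricts to an automorphism $\phi$ of the factor $\Z^2$. For every such $\Phi$:
\begin{enumerate}
\item If $\phi$ has finite order, then $\delta_\Psi(n)\simeq n^2$.
\item If $\phi$ has an eigenvalue off the unit circle, then $\delta_\Psi(n)\simeq 2^n$.
\item Otherwise $\delta_\Psi(n)\simeq n^3$.
\end{enumerate}
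\end{theorem}

For an automorphism $\phi$ of a free group of finite rank, put $d(\phi)=\infty$ if some conjugacy class grows exponentially under iteration of $\phi$. If none does, let $d(\phi)$ be the largest degree of polynomial growth of a conjugacy class. The `cyclic growth' of \cite{PR} is $2^n$ in the first case and $n^{d(\phi)}$ in the second. Section~\ref{sec:growth} has the details.

\begin{theorem}\label{thm:C}
Let $\Psi\in\Aut(F_k\times F_l)$ with $k,l\geq2$. Then $\Psi^2=\phi_1\times\phi_2$ for some $\phi_1\in\Aut(F_k)$ and $\phi_2\in\Aut(F_l)$, and $\delta_\Psi\simeq\delta_{\phi_1\times\phi_2}$. Put $d=\min\{d(\phi_1),d(\phi_2)\}$.
\begin{enumerate}
\item If $d=0$, that is, if a positive power of $\phi_1$ or of $\phi_2$ is inner, then $\delta_\Psi(n)\simeq n^2$.
\item If $1\leq d<\infty$, then $\delta_\Psi(n)\simeq n^{d+2}$.
\item If $d=\infty$, then $\delta_\Psi(n)\simeq 2^n$.
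\end{enumerate}
\end{theorem}

In rank two $d(\phi)\in\{0,1,\infty\}$, so for $F_2\times F_2$ only $n^2$, $n^3$ and $2^n$ occur.

\section{Overview}

Section~\ref{sec:prelim} contains one lemma that gives every lower bound. Section~\ref{sec:pinch} contains one proposition that gives the upper bounds in Theorems~\ref{thm:A}(1), \ref{thm:B}(1) and \ref{thm:B}(3). The three theorems are deduced in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

The proof of Theorem~\ref{thm:A}(2) in \cite{PR} divides according to the eigenvalues of $\psi_{ab}$. One case uses relative hyperbolicity, and the other uses Hall's Marriage Theorem. We observe that the hypothesis says that a central extension splits over $\Q$. By a standard argument, the mapping torus is then commensurable with the direct product of a free-by-cyclic group and $\Z$. No diagrams or cases are needed.

The longest part of \cite{PR} proves the polynomial upper bounds of Theorem~\ref{thm:B}. It studies alternating corridors, builds diagrams over a quotient group with a prescribed pairing of corridors, transfers them between commensurable groups, and lifts them. We view the mapping torus as an HNN-extension of $\Z^3$ or of a Heisenberg group, and reduce words by Britton's Lemma. General estimates for graphs of groups, such as that of Llosa Isenrich and Weis \cite{LW}, lose a factor of $n$ here. We avoid the loss by charging the work to pairs of letters, no pair being charged in two different steps. The same argument covers Theorem~\ref{thm:A}(1), for which \cite{PR} combines the Bridson--Groves theorem, Papasoglu's bound on the radii of diagrams, and the electrostatic model of Gersten and Riley \cite{GR}.

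Several ingredients of that argument have precedents. The change of generator $s=tz^{-1}$ appears, for a quotient group, in \cite[\S6.3]{PR}. Carrying central letters to the end of a word is the algebraic form of the electrostatic model. Bounding area by sums of products of lengths of subwords is familiar from snowflake groups \cite{BB,BBFS}.

For Theorem~\ref{thm:C} the saving is smaller, and we keep the strategy of \cite[\S\S7.3--7.4]{PR}. Our lower bound lemma is the corridor argument used there, which goes back to \cite{BGe}, stated so as to serve all three theorems. For the upper bound, \cite{PR} uses further results of Levitt to replace each $\phi_i$ by a well-chosen representative of a power, and treats periodic automorphisms separately. We use instead an elementary distortion estimate, valid for every representative and for $d=0$. Its device of choosing points of small displacement is borrowed from Bestvina \cite{Bestvina} and Paulin \cite{Paulin}.

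No result of \cite{PR} is assumed. Beyond textbook facts we use the Bridson--Groves theorem, the growth facts in Theorem~\ref{thm:Levitt}, and the standard generators of $\Aut(\Z^2\ast\Z)$. All are inputs to \cite{PR} too. The Bridson--Groves theorem cannot be avoided: it follows from Theorem~\ref{thm:C}(1), because $M_\phi$ is a retract of $M_{\mathrm{id}\times\phi}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Area and corridors}

We write $x^y=y^{-1}xy$. A \emph{letter} is a generator or its inverse, and an \emph{$x$-letter} is $x$ or $x^{-1}$. The length of a word, or the word length of an element of $G$, is denoted $|\cdot|$. The \emph{cost} of converting one word into another is the number of defining relations applied; free reductions and expansions cost nothing. The \emph{area} of a word representing $1$ is the least cost of converting it to the empty word, or equivalently the least number of $2$-cells in a van Kampen diagram for it. The Dehn function at $n$ is the greatest area of such a word of length at most $n$. Up to $\simeq$, it is unaffected by changing the finite presentation or passing to a subgroup of finite index. See \cite{BH} for background. Constants implied by $O(\cdot)$ depend only on the presentation at hand.

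In a van Kampen diagram over $M_\Phi$, each letter $t$ of the boundary word is joined to a letter $t^{-1}$ by a \emph{$t$-corridor}. This is a possibly empty chain of $2$-cells of type $x^t=\Phi(x)$, glued along their $t$-edges. Different letters $t$ give corridors with no $2$-cell in common. The \emph{bottom} of a corridor is the side through the initial vertices of its $t$-edges. It is labeled by a word on $X$ with one letter for each $2$-cell.

\subsection{General bounds for mapping tori}

The first lemma is standard.

\begin{lemma}\label{lem:standard}
Up to $\simeq$, the function $\delta_\Phi$ is unchanged when $\Phi$ is replaced by a positive power or composed with an inner automorphism. If $G$ is a RAAG, then $\delta_\Phi(n)\preceq2^n$.
\end{lemma}

\begin{proof}
The subgroup $\langle G,t^m\rangle\cong M_{\Phi^m}$ has index $m$ in $M_\Phi$, and replacing $t$ by $tg$ with $g\in G$ composes $\Phi$ with conjugation by $g$. For the bound, take a word of length $n$ representing $1$ and move its $t$-letters to the left, where they cancel. For some constant $C$, this costs $O(n^2C^n)$ and leaves a word on $X$ of length at most $nC^n$ representing $1$ in $G$. A RAAG has at most quadratic Dehn function, so the total cost is at most exponential.
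\end{proof}

\begin{lemma}\label{lem:lower}
Let $g,h\in G$ be such that $\Phi^i(g)$ commutes with $h$ for all $i\geq1$. Suppose $f$ is non-decreasing and
\[
|\Phi^i(g^n)|\geq nf(i) \quad\text{and}\quad |\Phi^{-i}(h^n)|\geq nf(i) \qquad\text{for all } i,n\geq1.
\]
Then $n^2f(n)\preceq\delta_\Phi(n)$.
\end{lemma}

\begin{proof}
Fix words for $g$ and $h$. The word
\[
t^{-3n}\,g^n\,t^{3n}\,h^n\,t^{-3n}\,g^{-n}\,t^{3n}\,h^{-n}
\]
has length $O(n)$ and represents $1$. Take any van Kampen diagram for it. For $n\leq i<2n$, consider the corridor that starts at the $(i+1)$-st letter of the first subword $t^{3n}$. It ends in one of the two subwords $t^{-3n}$. Its bottom represents an element of $G$, so a boundary arc with the same endpoints has $t$-exponent sum zero. Hence the bottom represents
\[
t^{-i}g^nt^i=\Phi^i(g^n) \qquad\text{or}\qquad t^{3n-i}h^nt^{-(3n-i)}=\Phi^{-(3n-i)}(h^n).
\]
As $i\geq n$ and $3n-i\geq n$, each of these $n$ corridors has at least $nf(n)$ cells.
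\end{proof}

\section{Counting pairs of letters in two HNN-extensions}\label{sec:pinch}

For $\alpha,\beta,\gamma\in\Z$, let
\[
\Gamma(\alpha,\beta,\gamma) \ = \ \langle a,b,c,t\mid [a,b]=1,\ a^t=ab^\alpha,\ b^t=b,\ c^t=ca^\beta b^\gamma\rangle,
\]
and let $\Gamma'(\alpha,\beta,\gamma)$ be obtained by adding the relation $[b,c]=1$. The first group is a mapping torus of $\Z^2\ast\Z$, and the second is a mapping torus of $F(a,c)\times\langle b\rangle$.

\begin{proposition}\label{prop:main}
The Dehn functions of $\Gamma=\Gamma(\alpha,\beta,\gamma)$ and $\Gamma'=\Gamma'(\alpha,\beta,\gamma)$ are at most cubic. They are at most quadratic if $\alpha=\gamma=0$.
\end{proposition}

\begin{proof}
Let $H=\langle a,b,t\mid[a,b]=1,\ a^t=ab^\alpha,\ b^t=b\rangle=\Z^2\rtimes\Z$. Put $z=a^\beta b^\gamma$, and add a generator $s=tz^{-1}$ to all three presentations. The element $b$ is central in $H$. For either choice of $x\in\{s,t\}$, we have $a^x=ab^\alpha$, and each element of $H$ is uniquely of the form $x^ia^jb^q$.

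The relation $c^t=cz$ is equivalent to $t^c=s$. So $\Gamma$ and $\Gamma'$ are HNN-extensions of $H$ with stable letter $c$. The associated subgroups are $\langle t\rangle$ and $\langle s\rangle$ for $\Gamma$, and $\langle t,b\rangle$ and $\langle s,b\rangle$ for $\Gamma'$. We treat the two groups together. Let $w$ be a word of length $n$ representing $1$.

\smallskip
\textbf{I. Reducing $w$.} We proceed in steps. Between steps the word has the form $vb^e$, where $|v|\leq n$, and where $e=0$ in the case of $\Gamma$. The word $v$ is partitioned into subwords called \emph{blocks}, each consisting of copies of a single letter. At the start $v=w$, $e=0$, and all blocks have length one.

Suppose $v$ contains a $c$-letter. By Britton's Lemma \cite[IV.2]{LS}, it has a subword $c^{-\epsilon}uc^\epsilon$ such that $u$ has no $c$-letters and
\[
u=x^ib^q \text{ in } H, \qquad\text{where}\quad (x,y)=\begin{cases}(t,s)&\text{if }\epsilon=1,\\(s,t)&\text{if }\epsilon=-1,\end{cases}
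\]
and where $q=0$ in the case of $\Gamma$. In one step we convert $u$ to $x^ib^q$ as described in III below, move $b^q$ to the right to join $b^e$, and convert $c^{-\epsilon}x^ic^\epsilon$ to $y^i$. We declare $y^i$ to be a single block, unless it is empty. Each $c$-letter is always a block on its own, so $u$ is a union of blocks and the blocks outside $c^{-\epsilon}uc^\epsilon$ are undisturbed. Since $i$ is the combined exponent sum of $s$ and $t$ in $u$, we have $|i|\leq|u|$, and so $v$ gets shorter.

When no $c$-letters remain, $v=b^{-e}$ in $H$. A last step, with $u=v$ and $(x,y)=(t,s)$, converts $v$ to $b^{-e}$ as in III. The word then freely reduces to the empty word.

\smallskip
\textbf{II. Counting pairs.} For each step let $N=|u|$, choose a longest block of $u$, and let $R$ be the number of letters of $u$ outside it. (If $u$ is empty, $N=R=0$.) We claim that
\begin{equation}\label{eq:pairs}
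\sum_{\text{steps}}N(R+1) \ \leq \ 2n^2.
\end{equation}
Let $P$ be the number of ordered pairs of positions in $v$ that lie in different blocks. Initially $P\leq n^2$. Consider any step but the last. For each letter of $u$, at least $R+1$ letters of $c^{-\epsilon}uc^\epsilon$ lie outside its block. So at least $N(R+1)$ of the pairs lie within this subword, whereas none lie within its replacement $y^i$. The replacement is shorter, so the number of other pairs does not increase. Thus $P$ drops by at least $N(R+1)$. The last step has $N(R+1)\leq n^2$, and \eqref{eq:pairs} follows.

\smallskip
\textbf{III. Converting $u$ to $x^ib^q$.} Use $s=tz^{-1}$ to rewrite each $y$-letter of $u$ in terms of $x$, $a$ and $b$. This costs $O(N)$, creates at most $|\gamma|N$ new $b$-letters, and gives a word $u'$ of length $O(N)$.

\emph{The word $u'$ has only $O(R)$ $a$-letters.} Indeed, $O(R)$ of them come from outside the chosen block. Those that come from the chosen block all have the same sign, and the exponent sum of $a$ in $u'$ is zero because $H/\langle b\rangle$ is free abelian on $x$ and $a$. So they are no more numerous than the others.

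Move the $b$-letters of $u'$ to its right-hand end. Then move the $a$-letters, rightmost first, to the right of all the $x$-letters. This takes $O(NR)$ interchanges of an $a$-letter with an $x$-letter. Each interchange costs $O(1)$ and creates $|\alpha|$ new $b$-letters, which we move at once to the right-hand end. The result freely reduces to a word $x^{i'}b^{q'}$, and $(i',q')=(i,q)$ by uniqueness of the normal form.

\smallskip
\textbf{IV. The total cost.} Apart from moving $b$-letters, a step costs $O(N(R+1))$. By \eqref{eq:pairs}, these costs sum to $O(n^2)$.

There are at most $n$ $b$-letters in $w$, and by \eqref{eq:pairs} a further $O((|\alpha|+|\gamma|)n^2)$ are created. A $b$-letter moves during only one step, by the end of which it has cancelled or joined $b^e$. It moves rightwards past $O(n)$ letters other than $b$-letters, and passing $b$-letters is free. So the area of $w$ is $O\bigl(n^2+(|\alpha|+|\gamma|)n^3\bigr)$.
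\end{proof}

\section{Mapping tori of \texorpdfstring{$G=F_2\times\Z=\langle a,c\rangle\times\langle b\rangle$}{F2 x Z}}\label{sec:A}

\subsection{Automorphisms of \texorpdfstring{$F_2\times\Z$}{F2 x Z}}

The center of $G$ is $\langle b\rangle$, so $\Psi(b)=b^{\pm1}$. Thus for even $m$, the automorphism $\Phi=\Psi^m$ has the form
\begin{equation}\label{eq:form}
\Phi(b)=b,\qquad \Phi(g)=\phi(g)\,b^{\lambda(g)}\quad(g\in F_2),
\end{equation}
where $\phi=\psi^m$ and $\lambda(g)=p(\Psi^m(g))$. The map $\lambda\colon F_2\to\Z$ is a homomorphism, and we also regard it as a linear form on $\Z^2$. It is unchanged if $\Phi$ is composed with an inner automorphism.

We will use Nielsen's theorem that $\Aut(F_2)\to\GL(2,\Z)$ is onto, with kernel $\Inn(F_2)$; see \cite[I.4]{LS}.

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of (1)]
Take $g$ and $m$ as in the statement, and let $\Phi=\Psi^m$. Dividing $g_{ab}$ by an integer, we may assume that it is a primitive vector. By Nielsen's theorem we may then choose the basis $a,c$ of $F_2$ so that $a_{ab}=g_{ab}$. As $m$ is even, $\det\phi_{ab}=1$. So $\phi_{ab}$ fixes $a_{ab}$ and sends $c_{ab}$ to $c_{ab}+\beta a_{ab}$ for some $\beta\in\Z$. By Nielsen's theorem again, after composing with an inner automorphism we have
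\[
\Phi\colon\quad a\mapsto ab^\alpha,\qquad b\mapsto b,\qquad c\mapsto ca^\beta b^\gamma,
\]
where $\alpha=\lambda(a)\neq0$. Thus $M_\Phi=\Gamma'(\alpha,\beta,\gamma)$, and $\delta_\Phi(n)\preceq n^3$ by Proposition~\ref{prop:main}. Since $\Phi^{\pm i}(a^n)=a^nb^{\pm\alpha in}$, Lemma~\ref{lem:lower} with $g=h=a$ and $f(i)=i$ gives $n^3\preceq\delta_\Phi(n)$. Finally, $\delta_\Psi\simeq\delta_\Phi$ by Lemma~\ref{lem:standard}.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\Phi=\Psi^2$. By hypothesis $\lambda$ vanishes on the kernel of $I-\phi_{ab}$, so over $\Q$ it factors through $I-\phi_{ab}$. Clearing denominators, we get an integer $q\geq1$ and a homomorphism $\mu\colon F_2\to\Z$ with
\[
q\lambda(g)=\mu(g)-\mu(\phi(g))\qquad\text{for all }g\in F_2.
\]
By \eqref{eq:form}, this says that the homomorphism $\chi\colon G\to\Z$ given by $\chi(gb^j)=\mu(g)+qj$ is $\Phi$-invariant. So $\chi$ extends to $M_\Phi$, with $\chi(t)=0$. Let $\pi\colon M_\Phi\to M_\phi$ be the quotient by $\langle b\rangle$. As $\chi(b)=q\neq0$, the map
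\[
(\pi,\chi)\colon M_\Phi\to M_\phi\times\Z
\]
is injective. Its image projects onto $M_\phi$ and contains $\{1\}\times q\Z$, so it has finite index. By the Bridson--Groves theorem $M_\phi$, and therefore $M_\phi\times\Z$, has at most quadratic Dehn function. Hence $\delta_\Psi(n)\simeq\delta_\Phi(n)\preceq n^2$. Lemma~\ref{lem:lower} with $g=h=b$ and $f=1$ gives the lower bound.
\end{proof}

\begin{remark}\label{rem:even}
If $\Psi(b)=b$, then \eqref{eq:form} holds for every $m$, and $\psi_{ab}^m(g_{ab})=g_{ab}$ implies $p(\Psi^{2m}(g))=2p(\Psi^m(g))$. So allowing odd $m$ in Theorem~\ref{thm:A}(1) then changes nothing. Now consider
\[
\Psi\colon\quad a\mapsto ab,\qquad b\mapsto b^{-1},\qquad c\mapsto c.
\]
The two conditions in (1) hold with $g=a$ and $m=1$. But $\Psi^2$ is the identity, so $M_\Psi$ contains $F_2\times\Z^2$ with index two, and its Dehn function is quadratic.
\end{remark}

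\section{Mapping tori of \texorpdfstring{$G=\Z^2\ast\Z=\langle a,b\mid[a,b]\rangle\ast\langle c\rangle$}{Z2 * Z}}\label{sec:B}

\subsection{Automorphisms of \texorpdfstring{$\Z^2\ast\Z$}{Z2 * Z}}

Let $A=\langle a,b\rangle$. Killing $c$ retracts $G$ onto $A$, so the word length in $G$ of an element of $A$ is its $\ell^1$-norm.

\begin{lemma}\label{lem:freeproduct}
Every outer class contains an automorphism $\Phi$ with $\Phi(A)=A$. Any such $\Phi$ has $\Phi(c)\in Ac^{\pm1}A$.
\end{lemma}

\begin{proof}
By the theorem of Laurence and Servatius \cite{Laurence,Servatius}, $\Aut(G)$ is generated by the inner automorphisms, the automorphisms of $A$ (extended to fix $c$), and the maps that fix $A$ pointwise and send $c$ to $c^{-1}$, $ca$ or $cb$. Those of the last two kinds preserve both $A$ and $AcA\cup Ac^{-1}A$. So any automorphism is one that preserves both sets, followed by conjugation by some $g\in G$. If it preserves $A$, then $g$ normalizes the free factor $A$, and so $g\in A$.
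\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Lemma~\ref{lem:freeproduct} provides $\Phi$, and $\delta_\Psi\simeq\delta_\Phi$ by Lemma~\ref{lem:standard}.

\begin{proof}[Proof of (2)]
As $\det\phi=\pm1$, the eigenvalues of $\phi$ are real, with moduli $\rho$ and $\rho^{-1}$ for some $\rho>1$. They are irrational, since a rational eigenvalue would be $\pm1$. So $a$ has a non-zero component in each eigenline, and there is $\varepsilon>0$ with $|\Phi^{\pm i}(a^n)|\geq n\varepsilon\rho^i$ for all $i,n\geq1$. Lemma~\ref{lem:lower} with $g=h=a$ gives $2^n\preceq\delta_\Phi(n)$, and Lemma~\ref{lem:standard} gives the upper bound.
\end{proof}

\begin{proof}[Proof of (1) and (3)]
The eigenvalues of the integer matrix $\phi$ lie on the unit circle, so they are roots of unity. Replace $\Phi$ by an even power for which $\phi$ is unipotent. Then $\Phi(c)=ucv$ with $u,v\in A$, by Lemma~\ref{lem:freeproduct}. Composing with conjugation by $u$, which does not change $\phi$, we arrange that $\Phi(c)=cz$ with $z\in A$.

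In case (1), $\phi$ is now the identity. Choose the basis $a,b$ of $A$ so that $z=a^\beta$ for some $\beta$. Then $M_\Phi=\Gamma(0,\beta,0)$. Proposition~\ref{prop:main}, and Lemma~\ref{lem:lower} with $g=h=a$ and $f=1$, give $\delta_\Phi(n)\simeq n^2$.

In case (3), choose the basis so that $\phi(a)=ab^\alpha$ and $\phi(b)=b$. Here $\alpha\neq0$, and $M_\Phi=\Gamma(\alpha,\beta,\gamma)$ where $z=a^\beta b^\gamma$. Proposition~\ref{prop:main}, and Lemma~\ref{lem:lower} with $g=h=a$ and $f(i)=i$, give $\delta_\Phi(n)\simeq n^3$.
\end{proof}

\section{Mapping tori of \texorpdfstring{$G=F_k\times F_l$}{Fk x Fl}}\label{sec:C}

\subsection{Automorphisms of \texorpdfstring{$F_k\times F_l$}{Fk x Fl}}

As $k,l\geq2$, the elements of $G$ with non-abelian centralizer are exactly those of $F_k\cup F_l$. A subgroup contained in this union lies in one of the factors. So the factors are the two maximal such subgroups, and $\Psi$ permutes them. Hence $\Phi=\Psi^2$ has the form $\phi_1\times\phi_2$, and $\delta_\Psi\simeq\delta_\Phi$ by Lemma~\ref{lem:standard}. This proves the first assertion of Theorem~\ref{thm:C}.

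\subsection{Growth and distortion}\label{sec:growth}

Let $F$ be free with a finite basis $X$, where $|X|\geq2$, and let $\|g\|$ be the cyclically reduced length of $g\in F$. The following facts are in \cite[Theorems~1 and~3, and the start of Section~2]{Levitt}, where the symmetry under inversion is deduced from work of Bestvina--Feighn--Handel and Piggott.

\begin{theorem}[Levitt]\label{thm:Levitt}
Let $\phi\in\Aut(F)$. For each $g\neq1$ there are $\rho\geq1$ and an integer $m\geq0$ such that $\|\phi^n(g)\|/(\rho^nn^m)$ is bounded away from $0$ and $\infty$ for $n\geq1$. Put $d(\phi)=\infty$ if $\rho>1$ for some $g$. Otherwise every such $m$ is less than $|X|$, and $d(\phi)$ denotes the largest. Then $d(\phi^{-1})=d(\phi)$, and $d(\phi)=0$ if and only if $\phi$ has finite order in $\Out(F)$.
\end{theorem}

The group $F$ acts freely on its Cayley tree $T$, and each $g\neq1$ translates an axis $A_g$ by $\|g\|$. We need four standard facts; see \cite[\S1]{CM}.
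\begin{itemize}
\item[(a)] $\dist(v,gv)=\|g\|+2\dist(v,A_g)$ for all $v\in T$.
\item[(b)] If $A_g$ and $A_h$ are disjoint, then $\|gh\|=\|g\|+\|h\|+2\dist(A_g,A_h)$.
\item[(c)] Finitely many subtrees that meet pairwise have a common vertex.
\item[(d)] If $g$ and $h$ do not commute, then $A_g\cap A_h$ has length at most $\|g\|+\|h\|$. (Otherwise a commutator of $g$ and $h^{\pm1}$ would fix a point.)
\end{itemize}

\begin{lemma}\label{lem:distortion}
Suppose $d=d(\phi)<\infty$. If $g\in F$ is represented in $M_\phi$ by a word of length $n\geq1$, then its length in $F$ is $O(n^{d+1})$.
\end{lemma}

\begin{proof}
Let $L$ be the maximum of $\|\phi^i(u)\|$ over $|i|\leq n$ and $u\in F$ with $|u|\leq2$. By Theorem~\ref{thm:Levitt}, $L=O(n^d)$. Let $1=g_0,g_1,\dots,g_n=g$ be the elements of $M_\phi$ represented by the prefixes of the word. The set $S_j=g_jXg_j^{-1}$ is a basis of $F$, conjugate in $F$ to $\phi^i(X)$ for some $|i|\leq n$. So the elements of $S_j$, and their products in pairs, have translation length at most $L$.

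By (b) and (c), some vertex $v_j$ lies within $L$ of the axes of all elements of $S_j$. By (a), each element of $S_j$ moves $v_j$ by at most $3L$. This last property is all we will use, so we may take $v_0=1$ and $v_n=g$.

Each element of $S_{j+1}$ is a product of at most $K$ elements of $S_j^{\pm1}$, where $K$ is the maximum of $3$ and the lengths $|\phi^{\pm1}(x)|$ for $x\in X$. So it moves both $v_j$ and $v_{j+1}$ by at most $D=3KL$. By (a), both vertices lie within $D/2$ of its axis. That axis therefore contains all of the segment $[v_j,v_{j+1}]$, except perhaps a piece of length $D/2$ at each end. Applying (d) to two distinct elements of $S_{j+1}$ gives $\dist(v_j,v_{j+1})\leq D+2L$. Hence
\[
|g|=\dist(v_0,v_n)\leq(3K+2)Ln=O(n^{d+1}).\qedhere
\]
\end{proof}

Applied to $t^{-n}xt^n$, the lemma shows that elements grow polynomially under $\phi$ if conjugacy classes do. So our division into polynomial and exponential growth agrees with that of \cite{PR}, which is phrased in terms of elements.

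\subsection{Lower bounds}

Let $d=\min\{d(\phi_1),d(\phi_2)\}$. By Theorem~\ref{thm:Levitt} there are $g\in F_k$ and $h\in F_l$ with
\[
\|\phi_1^i(g)\|\geq f(i)\quad\text{and}\quad\|\phi_2^{-i}(h)\|\geq f(i)\qquad\text{for all }i\geq1,
\]
where $f(i)=\varepsilon i^d$ if $d<\infty$ and $f(i)=\varepsilon\rho^i$ if $d=\infty$, for suitable $\varepsilon>0$ and $\rho>1$. The two factors commute, and $|u^n|\geq n\|u\|$ for every $u$ in either factor. So Lemma~\ref{lem:lower} gives $n^{d+2}\preceq\delta_\Phi(n)$ if $d<\infty$, and $2^n\preceq\delta_\Phi(n)$ if $d=\infty$.

\subsection{Upper bounds}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:C}]
If $d=\infty$, use Lemma~\ref{lem:standard}. Otherwise we may assume by symmetry that $d=d(\phi_1)$. Let $X$ and $Y$ be bases of $F_k$ and $F_l$, and let $w$ be a word of length $n$ on $X\cup Y\cup\{t\}$ representing $1$ in $M_\Phi$.

We sweep through $w$ from left to right. After $j$ letters, the prefix read so far will have been converted to $w_ju_j$, where $w_j$ is that prefix with its letters from $X^{\pm1}$ deleted, and $u_j$ is a reduced word on $X$. Killing $Y$ shows that $u_j$ is represented in $M_{\phi_1}$ by a word of length at most $2n$. So $|u_j|=O(n^{d+1})$ by Lemma~\ref{lem:distortion}.

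If the next letter is in $X^{\pm1}$, append it to $u_j$ and freely reduce. If it is in $Y^{\pm1}$, commute it past $u_j$. If it is $t^{\pm1}$, replace $u_jt^{\pm1}$ by $t^{\pm1}\phi_1^{\pm1}(u_j)$ and freely reduce. Each of these costs $O(|u_j|)$, so the whole sweep costs $O(n^{d+2})$.

Killing $X$ shows that $w_n=1$ in $M_{\phi_2}$. Hence $u_n=1$, and so $u_n$ is the empty word. As $|w_n|\leq n$, the Bridson--Groves theorem lets us reduce $w_n$ to the empty word at cost $O(n^2)$. Thus $\delta_\Phi(n)\preceq n^{d+2}$.
\end{proof}

\end{document}
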